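\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
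\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{The logarithmic law for arbitrary independent rows:\\ a necessary and sufficient condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
Let $\bR$ be the Gram matrix of $p$ independent and identically distributed unit vectors in $\R^n$, for instance a sample correlation matrix, and let $r$ be one of its off-diagonal entries. Nothing is assumed about the joint law of the coordinates of a vector. For $p/n\to\gamma\in(0,1)$, we prove that $\log\det\bR$ satisfies the same central limit theorem as for Gaussian data if and only if
\[
\E r^2=\frac1n+\oo(n^{-2}),\qquad \E r^4=\frac{3}{n^2}+\oo(n^{-2}),\qquad \E r^6=\oo(n^{-2}).
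\]
The condition remains sufficient up to $p=n$, and sufficiency extends to vectors with different laws. In particular, the logarithmic law holds for Pearson's matrix with arbitrary marginals whenever the average sample kurtosis is $\oo_{\Pp}(\sqrt n)$, and for square sign matrices whose entries are only $6$-wise independent within each row. The method also gives the exact asymptotics of all positive moments of the determinant of a matrix with i.i.d.\ entries.
\end{abstract}

\section{Introduction}\label{sec_intro}

Early work on random determinants was concerned with moments of low order \citep{ST37,NRR54,Dembo89} and with the probability of vanishing \citep{Komlos67}. For a Gaussian matrix the squared determinant is a product of independent chi-square variables (see \cite{Goodman63}), and this leads to
\begin{equation}\label{eq_girko}
\frac{\log|\det \bX|-\frac12\log (n-1)!}{\sqrt{\frac12\log n}}\stackrel{d}{\to}N(0,1).
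\end{equation}
\cite{Girko79} proposed that this \emph{logarithmic law} is universal for $n\times n$ matrices with independent standardized entries. Complete proofs were given by \cite{NV14} for subexponential tails and by \cite{BPZ15} for bounded fourth moments. \cite{LSSX26} recently weakened the latter condition by a sharp logarithmic factor.

In statistics the corresponding object is the sample correlation matrix $\bR$ of $p$ variables observed $n$ times, whose determinant is the likelihood ratio statistic for complete independence. Here the logarithmic law reads
\begin{equation}\label{eq_law}
\frac{\log\det\bR-\mu_n}{\sigma_n}\stackrel{d}{\to}N(0,1),
\end{equation}
where
\begin{equation}\label{eq_musigma}
\mu_n=\Big(p-n+\frac12\Big)\log\Big(1-\frac{p-1}{n}\Big)-(p-1)+\frac pn,\qquad
\sigma_n^2=-2\log\Big(1-\frac{p-1}{n}\Big)-\frac{2p}{n}.
\end{equation}
It was proved by \cite{JY13} for Gaussian data, by \cite{GHPY17} and \cite{PHK24} under a fourth moment, and by \cite{HP24} for symmetric entries with tail index in $(3,4)$. Our starting point is the paper of \cite{LLXZ26}, which reaches all ratios $p/n\to\gamma\in(0,1]$ for i.i.d.\ centered, regularly varying entries $\xi$ such that
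\begin{equation}\label{eq_tail}
\lim_{x\to\infty}x^3\,\Pp(|\xi|>x)=0 .
\end{equation}
The same condition governs linear spectral statistics \citep{LPXZ24}.

These proofs use that the data are built from independent scalar variables. The known extensions to $\ell_p$-balls \citep{ABG21} and to elliptical laws \citep{GHT23} rest on representations of the same kind. For the limiting spectral distribution, in contrast, it has long been known that independence is needed in only one direction of the matrix \citep{BZ08}, and a necessary and sufficient condition is available \citep{Yaskov16}. The determinant is more delicate. It has to be computed to within $\oo(\sigma_n)$ on the logarithmic scale rather than $\oo(n)$, and it is sensitive to the smallest eigenvalue. This leaves the question: \textit{exactly which distributions of the rows obey the logarithmic law?}

We answer this question completely for $\gamma<1$, and we show that the answer is still a sufficient condition for $\gamma=1$. It depends only on the law of a single correlation coefficient. The following is our only standing assumption.

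\begin{assumption}\label{assump}
For each $n$ we are given $p=p_n\le n$ independent random unit vectors $\by_1,\dots,\by_p$ in $\R^n$, whose laws may depend on $n$, and $\bR=(\langle\by_a,\by_b\rangle)_{a,b\le p}$.
\end{assumption}

The matrix of \cite{LLXZ26} is obtained by normalizing the rows of a $p\times n$ data matrix. Pearson's and Spearman's matrices for $n+1$ observations are also of this form, since centered rows lie in a fixed hyperplane. Gaussian data correspond to vectors that are uniform on the sphere, and we write $\bR^\circ$ for the matrix in that case.

\begin{definition}\label{def_defect}
Let $\by$ be a random unit vector in $\R^n$, let $\by'$ be an independent copy, and put $r=\langle\by,\by'\rangle$. The defect $\delta(\by)\ge0$ is defined by
\[
\delta(\by)^2=\Big(\E r^2-\frac1n\Big)+\Big(\E r^4-\frac{3}{n(n+2)}\Big)+\E r^6 .
\]
We write $\Delta_n=\sum_{a=1}^p\delta(\by_a)$.
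\end{definition}

All three terms are nonnegative; see \eqref{eq_welch}. Our main results are the next two theorems.

\begin{theorem}[Sufficiency]\label{thm_suff}
Suppose that $p/n\to\gamma\in(0,1]$ and $\Delta_n\to0$. Then $\Pp(\det\bR>0)\to1$ and the logarithmic law \eqref{eq_law} holds.
\end{theorem}

\begin{theorem}[Characterization]\label{thm_iff}
Suppose that $\by_1,\dots,\by_p$ have the same law and that $p/n\to\gamma\in(0,1)$. Let $r=\langle\by_1,\by_2\rangle$. Then \eqref{eq_law} holds if and only if
\begin{equation}\label{eq_cond}
n^2\Big(\E r^2-\frac1n\Big)\to0,\qquad n^2\,\E r^4\to3,\qquad n^2\,\E r^6\to0 .
\end{equation}
\end{theorem}

For identically distributed rows, \eqref{eq_cond} is the same as $\Delta_n\to0$. Hence the logarithmic law for a single ratio $\gamma<1$ implies it for every ratio in $(0,1]$. In particular it implies that the square matrix is invertible with probability tending to one. No density or small ball assumption is involved, and the law of a row may be supported on polynomially many points.

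\begin{remark}\label{rem_source}
For i.i.d.\ standardized entries, \eqref{eq_tail} implies \eqref{eq_cond}; see Appendix \ref{app_source}. So Theorem \ref{thm_suff} contains Theorem 1.1 of \cite{LLXZ26}, without regular variation. The centering printed there has $-p$ where \eqref{eq_musigma} has $-(p-1)$. This is immaterial for $\gamma=1$, while for $\gamma<1$ the Gaussian case requires \eqref{eq_musigma}; see Lemma \ref{lem_sphere}. We make no claim of necessity at $\gamma=1$. In that case $\sigma_n\to\infty$, and Theorem 1.2 of \cite{LLXZ26}, which is not contained in our results, uses this to gain a logarithmic factor in \eqref{eq_tail}.
\end{remark}

If the defect is polynomially small, the agreement with Gaussian data extends to moments of the determinant, with the exact constant.

\begin{theorem}[Moments]\label{thm_mom}
Fix $z,c,A>0$. Suppose that $\Delta_n\le An^{-c}$ and that
\begin{equation}\label{eq_momhyp}
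\E\Big(\frac nd\|\bP\by_a\|^2\Big)^z\le1+\frac Ad
\end{equation}
for all $a\le p$, all $1\le d\le n$ and all orthogonal projections $\bP$ of rank $d$. Then, for any sequence $p\le n$,
\[
\E(\det\bR)^z\sim\E(\det\bR^\circ)^z=\prod_{d=n-p+1}^{n}\frac{\Gamma(d/2+z)\,\Gamma(n/2)}{\Gamma(d/2)\,\Gamma(n/2+z)} .
\]
\end{theorem}

By Jensen's inequality, \eqref{eq_momhyp} is automatic if $z\le1$ and $\E\by_a\by_a^\top=\bI/n$.

We give three applications. The hypothesis of complete independence does not say that the variables have a common distribution. The first application allows arbitrary marginals, under a condition on a quantity that can be computed from the data.

\begin{corollary}\label{cor_pearson}
Let $(X_{aj})$ be a $p\times(n+1)$ matrix with independent rows, each of which is exchangeable, and let $p\le n$ and $p/n\to\gamma\in(0,1]$. Let
\[
\hat\kappa_a=(n+1)\frac{\sum_j(X_{aj}-\bar X_a)^4}{\big(\sum_j(X_{aj}-\bar X_a)^2\big)^2}
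\]
be the sample kurtosis of row $a$, with $\hat\kappa_a=\infty$ for a constant row. If $p^{-1}\sum_a\hat\kappa_a=\oo_{\Pp}(\sqrt n)$, then Pearson's correlation matrix satisfies \eqref{eq_law}. In particular, \eqref{eq_law} holds for Spearman's matrix of independent continuous variables, up to and including $p=n$.
\end{corollary}

For linear spectral statistics of Spearman's matrix, see \cite{BLPZ15}. The second application finds how much independence inside a row is needed in the theorems of Koml\'os and of Nguyen and Vu for sign matrices. For the Marchenko--Pastur law, $4$-wise independence is enough; see \cite{CTX19} for rows drawn from linear codes.

\begin{corollary}\label{cor_six}
Let $\bX$ be an $n\times n$ matrix with independent rows. Suppose that any six entries of the same row are independent uniform signs. Then \eqref{eq_girko} holds, and
\[
\E|\det\bX|\sim\Big(\frac{2e}{\pi n}\Big)^{1/4}\sqrt{n!}\,.
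\]
If six is replaced by five, $\bX$ can be singular with probability at least $1-e^{-1/2}-\oo(1)$, along $n=2^k$.
\end{corollary}

The last example satisfies the first two conditions in \eqref{eq_cond} and has $\Delta_n=\OO(1)$. So boundedness of $\Delta_n$ is not enough in Theorem \ref{thm_suff}, even for $p=n$. The third application returns to the classical moment problem.

\begin{corollary}\label{cor_iid}
Let $z>0$, and let $\bX$ be a $p\times n$ matrix of i.i.d.\ copies of a variable $\xi$ with $\E\xi=0$, $\E\xi^2=1$ and $\E|\xi|^{\max(4,2z)}<\infty$. Then, for any sequence $p\le n$,
\[
\E\det(\bX\bX^\top)^z\sim\exp\Big(\frac pn\cdot\frac{z(z-1)}{2}\,(\E\xi^4-3)\Big)\prod_{d=n-p+1}^{n}\frac{2^z\,\Gamma(d/2+z)}{\Gamma(d/2)} .
\]
\end{corollary}

For square matrices with light-tailed i.i.d.\ entries, moment asymptotics of the characteristic polynomial were recently obtained by \cite{CL26} through Dyson Brownian motion. Corollary \ref{cor_iid} concerns only the determinant, but it covers every shape, and its moment assumption is the one needed for both sides to be finite in general.

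Like the earlier proofs, ours begins with Girko's method of perpendiculars. After that it uses no truncation, resolvent or Gaussian replacement. The main new ingredient is a measure of non-Gaussianity that does not grow, on average, when the rows are successively projected out (Proposition \ref{prop_cons}). The converse treats the determinant as a likelihood ratio. Section \ref{sec_outline} explains these ideas and Section \ref{sec_proof} proves the three theorems. The appendices estimate the defect of exchangeable vectors and derive the corollaries.

\textbf{Notation}. The letters $C,c$ denote positive constants that may change from line to line, and subscripts indicate what they depend on. They never depend on a dimension. We write $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor, that is, the square root of the sum of squared entries. We write $\|\cdot\|_{L^t}$ for the norm of a random variable. For a symmetric tensor $S$, $\tr^jS$ is obtained by contracting $j$ pairs of indices, so that $\tr^j\bv^{\otimes k}=\|\bv\|^{2j}\bv^{\otimes(k-2j)}$. The vector $\bu$ is uniform on the unit sphere of $\R^n$, and a superscript $\circ$ marks a quantity built from $\bu$ in place of $\by$. For an orthogonal projection $\bP\neq0$, $\Av_\bP[F]$ is the average of a function $F$ over the unit sphere of the range of $\bP$. We write $a_n\sim b_n$ if $a_n/b_n\to1$. We use the convention $0^z=0$ whenever $\operatorname{Re}z\ge0$, including $z=0$.

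\section{Outline of the proof}\label{sec_outline}

The determinant is the product of the squared distances from each row to the span of the previous rows. So we need the law of a fresh row after projection onto the orthogonal complement of the previous ones. When the entries are independent, this is controlled through the diagonal of the projection matrix. In our setting there is no preferred basis, and there may be many subspaces on which a row is far from Gaussian. Projections onto a \emph{uniformly} random subspace of small dimension are known to be nearly Gaussian \citep{Sudakov78,DF84}. Our subspace, however, is generated by the same law that is being projected, and it may take only finitely many values. Three ideas deal with this.

\begin{itemize}
\item[(i)] \textit{A nearly conserved quantity}. The error in the $k$-th moment of a row in the direction $\bw$ is a polynomial $h(\bw)$. We follow the average of $h^2$ over the unit sphere of the current subspace. This average is a martingale if uniformly random directions are removed. By hypercontractivity, removing the direction of an actual row changes its mean by a small \emph{relative} error. That error is in turn bounded by averages of the same kind, of a fixed degree. The estimate therefore closes, and it survives down to dimension one.

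\item[(ii)] \textit{All moments from three}. Since $|r|\le1$, the sixth moment of $r$ bounds all its higher moments. So (i) applies to every degree $k$, and the last few rows can be handled by the method of moments. This replaces all small ball estimates.

\item[(iii)] \textit{The determinant as a likelihood ratio}. For isotropic rows the normalized determinant is the density of a determinantal law with explicit marginals (cf.\ \cite{HKPV06}). The logarithmic law says how hard it is to distinguish this law from the product law. If \eqref{eq_cond} fails, a test based on pairs of rows distinguishes them too well. The sharp constant $3$ is seen only when $p/n$ is small, and we pass to that regime through Alexandrov's inequalities for zonoids.
\end{itemize}

We now set up the decomposition. Let $\bP$ be an orthogonal projection of rank $d\ge1$ and let $\by$ be a random unit vector. Put
\begin{equation}\label{eq_vZ}
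\bv=\sqrt{n/d}\;\bP\by,\qquad Z=\|\bv\|^2,\qquad \bt=\bv/\|\bv\| .
\end{equation}
If $\bv=0$, we let $\bt$ be the first nonzero column of $\bP$, normalized. Start from $\bP_0=\bI$. For $0\le i<p$, define $Z_{i+1}$ and $\bt_{i+1}$ by \eqref{eq_vZ} with $(\bP,\by)=(\bP_i,\by_{i+1})$, and set $\bP_{i+1}=\bP_i-\bt_{i+1}\bt_{i+1}^\top$. Then $\bP_i$ has rank $n-i$ and is measurable with respect to $\cF_i=\sigma(\by_1,\dots,\by_i)$. As long as $\by_1,\dots,\by_i$ are linearly independent, $\bP_i$ projects onto their orthogonal complement. Hence
\begin{equation}\label{eq_perp}
\det\bR=\pi_p\prod_{i=0}^{p-1}Z_{i+1},\qquad\text{where}\quad \pi_k=\prod_{i=0}^{k-1}\Big(1-\frac in\Big).
\end{equation}
Both sides vanish if the rows are linearly dependent.

For even $k$ and $K$, define
\begin{equation}\label{eq_eps}
h_{\by,k}(\bw)=n^{k/2}\big(\E\langle\by,\bw\rangle^k-\E\langle\bu,\bw\rangle^k\big),\qquad
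\varepsilon_K(\by,\bP)=\sum_{k=2,4,\dots,K}\Av_\bP\big[h_{\by,k}^2\big]^{1/2}.
\end{equation}
These depend on $\by$ only through its law. In particular, $\varepsilon_K(\by_{i+1},\bP_i)$ is $\cF_i$-measurable. The proof has four steps.
\begin{itemize}
\item[(i)] Warm up: $\varepsilon_K$ controls the length and the direction of one projected row.
\item[(ii)] Opening: for every fixed $K$,
\[
\sum_{i=0}^{p-1}\varepsilon_K(\by_{i+1},\bP_i)=\OO_\Pp(\Delta_n)\quad\text{as }\Delta_n\to0.
\]
\item[(iii)] Mid game: comparison with the spherical model, which gives Theorems \ref{thm_suff} and \ref{thm_mom}.
\item[(iv)] End game: necessity of \eqref{eq_cond}, which completes Theorem \ref{thm_iff}.
\end{itemize}

\section{Proof of the main results}\label{sec_proof}

\subsection{Preliminaries}

\subsubsection{Moment tensors}
Let $\bt,\bt'$ be i.i.d.\ unit vectors in $\R^d$ and let $\bt^\circ$ be uniform on the sphere. The number $m_k(d)=\E\langle\bt^\circ,\be\rangle^k$ is the same for all unit vectors $\be$, and
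\[
m_2(d)=\frac1d,\qquad m_4(d)=\frac{3}{d(d+2)},\qquad m_6(d)\le\frac{15}{d^3}.
\]
Expanding the square gives the identity behind the bounds of \cite{Welch74} and the theory of spherical designs:
\begin{equation}\label{eq_welch}
\big\|\E\bt^{\otimes k}-\E(\bt^\circ)^{\otimes k}\big\|^2=\E\langle\bt,\bt'\rangle^k-m_k(d).
\end{equation}
Since $\E r^k\le\E r^6$ for even $k\ge6$, it follows that
\begin{equation}\label{eq_alltensors}
\big\|\E\by^{\otimes k}-\E\bu^{\otimes k}\big\|\le\delta(\by)\qquad\text{for every even }k\ge0 .
\end{equation}

\subsubsection{Polynomials on the sphere}
Let $\bg$ be standard Gaussian in $\R^d$. We use the following facts from \citet[Chapters 3 and 5]{Janson97}. A polynomial $F$ of degree $k$ has a Wiener chaos expansion $F(\bg)=\sum_{l\le k}I_l(A_l)$, where $A_l$ is a symmetric $l$-tensor. Chaoses of different orders are orthogonal, and
\begin{equation}\label{eq_chaos}
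\E\, I_l(A)I_l(A')=l!\,\langle A,A'\rangle,\qquad I_l(\be^{\otimes l})=H_l(\langle\be,\bg\rangle)\quad\text{for }\|\be\|=1,
\end{equation}
where $H_l$ is the monic Hermite polynomial. If $F(\bw)=\langle S,\bw^{\otimes k}\rangle$ with $S$ symmetric, then $A_{k-2j}=\frac{k!}{2^jj!(k-2j)!}\tr^jS$ and the other $A_l$ vanish. Finally, hypercontractivity gives
\begin{equation}\label{eq_hyper}
\|F(\bg)\|_{L^t}\le(t-1)^{k/2}\|F(\bg)\|_{L^2},\qquad t\ge2 .
\end{equation}
Write $\Av$ for the average over the unit sphere of $\R^d$. For $F$ homogeneous of degree $2k$, polar coordinates give
\begin{equation}\label{eq_polar}
\E F(\bg)=\chi_k(d)\,\Av[F],\qquad \chi_k(d)=\E\|\bg\|^{2k}=d(d+2)\cdots(d+2k-2).
\end{equation}
Since $d^k\le\chi_k(d)\le C_kd^k$, these facts yield the following.

\begin{lemma}\label{lem_poly}
Let $h(\bw)=\langle S,\bw^{\otimes k}\rangle$, where $S$ is a symmetric $k$-tensor on $\R^d$, and let $m\ge1$ be an integer. Then
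\[
c_k\sum_{j\le k/2}\|\tr^jS\|^2\le d^k\Av[h^2]\le C_k\sum_{j\le k/2}\|\tr^jS\|^2,\qquad
\Av[h^{2m}]\le C_{k,m}\,\Av[h^2]^m .
\]
\end{lemma}

\subsubsection{The spherical model}
For $\by=\bu$, the law of the variable $Z^\circ$ in \eqref{eq_vZ} depends only on $d$ and $n$. Indeed $\frac dnZ^\circ$ has the $\mathrm{Beta}(\frac d2,\frac{n-d}2)$ distribution, which is the point mass at $1$ if $d=n$. Put
\[
\phi_d(z)=\E(Z^\circ)^z=\frac{\E(\chi^2_d/d)^z}{\E(\chi^2_n/n)^z},
\]
where $\chi^2_d$ is a chi-square variable with $d$ degrees of freedom.

\begin{lemma}\label{lem_sphere}
\textup{(i)} For $k\ge1$, $\E|Z^\circ-1|^k\le C_kd^{-k/2}$.

\textup{(ii)} For fixed $z>0$, $\log\phi_d(z)=z(z-1)(\frac1d-\frac1n)+\OO(d^{-2})$.

\textup{(iii)} If $p/n\to\gamma\in(0,1]$, then $\bR^\circ$ satisfies \eqref{eq_law}. If $\gamma<1$, then $\mu_n=\log\pi_p-\sigma_n^2/2+\oo(1)$.
\end{lemma}

\begin{proof}
Write $\bu=\bg/\|\bg\|$ with $\bg$ standard Gaussian in $\R^n$. Then $Z^\circ=\E(\|\bP\bg\|^2/d\mid\bu)$, and (i) follows from Jensen's inequality. Part (ii) is Stirling's formula.

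The $j$-th cumulant of $\log(\frac dnZ^\circ)$ is $(\log\Gamma)^{(j)}(d/2)-(\log\Gamma)^{(j)}(n/2)$. So $\log Z^\circ$ has mean $-\frac1d+\frac1n+\OO(d^{-2})$, variance $\frac2d-\frac2n+\OO(d^{-2})$ and fourth central moment $\OO(d^{-2})$. For $\bR^\circ$ the factors in \eqref{eq_perp} are independent, and $d$ runs from $D=n-p+1$ to $n$. Moreover $\log\pi_p=(\frac12-D)\log\frac Dn-(p-1)+\OO(1/D)$. Thus $\log\det\bR^\circ$ has variance $\sigma_n^2+\OO(1/D)$ and mean
\[
\log\pi_p-\sigma_n^2/2+\OO(1/D)=\mu_n+\OO(1/D).
\]
Now $\sigma_n$ is bounded away from zero, and either $D\to\infty$ or $\sigma_n\to\infty$. Lyapunov's theorem gives (iii).
\end{proof}

\subsection{Warm up: One projected row}

In this subsection $\bP$ is deterministic of rank $d$, and $\bv,Z,\bt$ are as in \eqref{eq_vZ}.

\begin{lemma}\label{lem_weighted}
\textup{(i)} $\varepsilon_K(\by,\bI)\le C_K\,\delta(\by)$.

\textup{(ii)} Let $j\ge0$, let $l\ge0$ be even, and suppose that $k=2j+l\le K$. Then
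\[
\big\|\E\big[Z^j\bv^{\otimes l}\big]-\E\big[(Z^\circ)^j(\bv^\circ)^{\otimes l}\big]\big\|\le C_k\,\varepsilon_K(\by,\bP).
\]
\end{lemma}

\begin{proof}
Let $S_k=\E\bv^{\otimes k}-\E(\bv^\circ)^{\otimes k}$, a tensor on the range of $\bP$. For $\bw$ in that range, $h_{\by,k}(\bw)=d^{k/2}\langle S_k,\bw^{\otimes k}\rangle$. By Lemma \ref{lem_poly}, $\Av_\bP[h_{\by,k}^2]$ is comparable to $\sum_j\|\tr^jS_k\|^2$, with constants depending only on $k$. The tensor in (ii) is $\tr^jS_k$, so (ii) follows. If $\bP=\bI$, then $Z=Z^\circ=1$ and $\tr^jS_k=S_{k-2j}$. So (i) follows from \eqref{eq_alltensors}.
\end{proof}

The next lemma removes the weights. It is essential that a fixed degree controls the direction to all orders, and that $d^{-3/2}$ is summable.

\begin{lemma}\label{lem_direction}
There is an absolute constant $C$ such that, for every even $l\ge2$,
\[
\big\|\E\bt^{\otimes l}-\E(\bt^\circ)^{\otimes l}\big\|\le C\big(\varepsilon_{24}(\by,\bP)+d^{-3/2}\big).
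\]
\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon_{24}(\by,\bP)$, and first let $l\in\{2,4,6\}$. The polynomial $Q(x)=(1-(1-x)^4)^3$ has degree $12$ and is divisible by $x^3$, say $Q(x)=\sum_{j=3}^{12}c_jx^j$. Hence
\[
Q(Z)\,\bt^{\otimes l}=\sum_{j=3}^{12}c_jZ^{j-l/2}\,\bv^{\otimes l},
\]
also when $Z=0$. By Lemma \ref{lem_weighted}(ii), the expectation of this tensor is within $C\varepsilon$ of its spherical counterpart. Next, $|1-Q|\le\bar Q$, where $\bar Q(x)=3(1-x)^4+3(1-x)^8+(1-x)^{12}$. Lemma \ref{lem_weighted}(ii) with $l=0$ and Lemma \ref{lem_sphere}(i) give
\[
\big\|\E\big[(1-Q(Z))\bt^{\otimes l}\big]\big\|\le\E\bar Q(Z)\le\E\bar Q(Z^\circ)+C\varepsilon\le C(d^{-2}+\varepsilon).
\]
The same bound holds for $(Z^\circ,\bt^\circ)$. This proves the lemma for $l\le6$.

For $l\ge8$, note that $\bt^\circ$ is uniform on the unit sphere of the range of $\bP$. Using \eqref{eq_welch} twice,
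\[
\big\|\E\bt^{\otimes l}-\E(\bt^\circ)^{\otimes l}\big\|^2\le\E\langle\bt,\bt'\rangle^6\le\big\|\E\bt^{\otimes6}-\E(\bt^\circ)^{\otimes6}\big\|^2+15d^{-3}.\qedhere
\]
\end{proof}

We also need non-polynomial functions of the length, in all dimensions $d\ge1$.

\begin{lemma}\label{lem_length}
Let $\mathcal Z$ be a compact subset of $\{z\in\mathbb C:\operatorname{Re}z\ge0\}$ and let $\eta>0$. There are an even $K\ge24$ and a constant $C_*\ge1$, depending only on $\mathcal Z$ and $\eta$, such that
\begin{equation}\label{eq_length}
|\E Z^z-\phi_d(z)|\le\eta\,d^{-2}+C_*\,\varepsilon_K(\by,\bP)\qquad\text{for all }z\in\mathcal Z .
\end{equation}
\end{lemma}

\begin{proof}
Choose an integer $J\ge6$ with $2J\ge\max_{\mathcal Z}\operatorname{Re}z$. On $[0,\infty)$, the function $x^z$ differs from its Taylor polynomial of degree five at $x=1$ by at most $C((x-1)^6+(x-1)^{2J})$, uniformly in $z\in\mathcal Z$. So Lemmas \ref{lem_weighted}(ii) and \ref{lem_sphere}(i) give
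\begin{equation}\label{eq_length0}
|\E Z^z-\phi_d(z)|\le C_0\big(d^{-3}+\varepsilon_{4J}(\by,\bP)\big),\qquad C_0=C_0(\mathcal Z).
\end{equation}
This settles all $d\ge C_0/\eta$. Since $\varepsilon_K$ increases with $K$, it remains to treat each smaller $d$ separately.

Fix such a $d$. Suppose that, for every $m\ge2J$, \eqref{eq_length} fails with $K=C_*=2m$ for some $n_m,\by^{(m)},\bP^{(m)}$ and $z_m$. Comparing with \eqref{eq_length0}, we see that $\varepsilon_{2m}(\by^{(m)},\bP^{(m)})\to0$. By Lemma \ref{lem_weighted}(ii), $\E Z^j-\E(Z^\circ)^j\to0$ along this sequence for each fixed $j$.

Pass to a subsequence on which $z_m$ converges and $n_m$ is constant or tends to infinity. Then $Z^\circ$ converges, with all moments, to a bounded positive variable or to $\chi_d^2/d$. The limit is determined by its moments, so $Z$ converges to it as well. The limit has no atom at zero, and the moments give uniform integrability. Hence $\E Z^{z_m}-\phi_d(z_m)\to0$. This is a contradiction, because the difference exceeds $\eta d^{-2}$ in absolute value.
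\end{proof}

\subsection{Opening: The defect is nearly conserved}

The following inequality is the heart of the proof. Its error is relative to $\Av[h^2]$, and its constant does not depend on the dimension.

\begin{lemma}[Slicing inequality]\label{lem_slice}
Let $d\ge2$, and let $\bt$ be a random unit vector in $\R^d$ with $\|\E\bt^{\otimes l}-\E(\bt^\circ)^{\otimes l}\|\le\alpha$ for all even $l$. Then every homogeneous polynomial $h$ of degree $k$ satisfies
\[
\big|\E\,\Av_{\bI-\bt\bt^\top}[h^2]-\Av[h^2]\big|\le C_k\,\alpha\,\Av[h^2].
\]
\end{lemma}

\begin{proof}
Expand $h(\bg)^2=\sum_lI_l(A_l)$. Only even $l\le2k$ occur. By \eqref{eq_chaos}, \eqref{eq_hyper} and \eqref{eq_polar},
\begin{equation}\label{eq_Al}
\|A_l\|\le\|h(\bg)\|_{L^4}^2\le3^k\,\E h(\bg)^2=3^k\chi_k(d)\,\Av[h^2].
\end{equation}
Fix a unit vector $\be$. The conditional expectation of $h(\bg)^2$ given $\langle\be,\bg\rangle=s$ is a polynomial in $s$. By \eqref{eq_chaos}, its Hermite expansion is $\sum_l\langle A_l,\be^{\otimes l}\rangle H_l(s)$. At $s=0$ the conditional law of $\bg$ is standard Gaussian on $\be^\perp$. So \eqref{eq_polar} in dimension $d-1$ gives
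\[
\chi_k(d-1)\,\Av_{\bI-\be\be^\top}[h^2]=\sum_lH_l(0)\,\langle A_l,\be^{\otimes l}\rangle .
\]
Take expectations with $\be=\bt$ and with $\be=\bt^\circ$, and subtract. By rotation invariance, the average for $\be=\bt^\circ$ has expectation $\Av[h^2]$. The lemma now follows from \eqref{eq_Al} and $\chi_k(d)\le2^k\chi_k(d-1)$.
\end{proof}

\begin{proposition}\label{prop_cons}
Let $K\ge24$ be even, and put $\varepsilon^{(i)}=\varepsilon_K(\by_{i+1},\bP_i)$. For every integer $m\ge1$ and every $\eta\in(0,1]$,
\[
\Pp\Big(\sum_{i=0}^{p-1}\varepsilon^{(i)}>\eta\Big)\le C_{K,m}\Big(\frac{\Delta_n}{\eta}\Big)^{2m}.
\]
\end{proposition}

\begin{proof}
Let $h$ be a deterministic homogeneous polynomial of degree $k$ on $\R^n$, and let $i\le p-2$. Condition on $\cF_i$, and apply Lemmas \ref{lem_direction} and \ref{lem_slice} in the range of $\bP_i$, which has dimension $n-i\ge2$. This gives
\[
\E\big(\Av_{\bP_{i+1}}[h^2]\mid\cF_i\big)\le\exp\Big(C_k\big(\varepsilon^{(i)}+(n-i)^{-3/2}\big)\Big)\,\Av_{\bP_i}[h^2].
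\]
Therefore
\[
\Av_{\bP_i}[h^2]\,\exp\Big(-C_k\sum_{j<i}\big(\varepsilon^{(j)}+(n-j)^{-3/2}\big)\Big),\qquad 0\le i\le p-1,
\]
is a nonnegative supermartingale. Let $G_i$ be the event $\{\sum_{j<i}\varepsilon^{(j)}\le1\}$. Since $\sum_{d\ge1}d^{-3/2}<3$,
\begin{equation}\label{eq_domination}
\E\big(\Av_{\bP_i}[h^2]\,\mathbf 1_{G_i}\big)\le e^{4C_k}\Av_\bI[h^2],\qquad 0\le i\le p-1 .
\end{equation}

Now fix $i$ and an even $k\le K$, and apply \eqref{eq_domination} to the $m$-th power of $f=h_{\by_{i+1},k}$. By Jensen's inequality, Lemma \ref{lem_poly} and Lemma \ref{lem_weighted}(i),
\[
\E\big(\Av_{\bP_i}[f^2]^m\mathbf 1_{G_i}\big)\le\E\big(\Av_{\bP_i}[f^{2m}]\mathbf 1_{G_i}\big)\le C_{K,m}\Av_\bI[f^{2m}]\le C_{K,m}\,\delta(\by_{i+1})^{2m}.
\]
Minkowski's inequality yields $\|\sum_i\varepsilon^{(i)}\mathbf 1_{G_i}\|_{L^{2m}}\le C_{K,m}\Delta_n$. If $\sum_i\varepsilon^{(i)}>\eta$, then $G_i$ holds up to and including the first index at which the partial sum exceeds $\eta$. Hence $\sum_i\varepsilon^{(i)}\mathbf 1_{G_i}>\eta$ too, and Markov's inequality finishes the proof.
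\end{proof}

\subsection{Mid game: Comparison with the spherical model}

Define
\[
W_i(z)=\prod_{j=0}^{i-1}\frac{Z_{j+1}^z}{\phi_{n-j}(z)},\qquad\text{so that}\qquad \E W_p(z)=\frac{\E(\det\bR)^z}{\E(\det\bR^\circ)^z}
\]
by \eqref{eq_perp}. Given a compact set $\mathcal Z$ and $\eta\in(0,1)$, take $K$ and $C_*$ from Lemma \ref{lem_length}. Let $\tau$ be the first $i\in\{0,\dots,p-1\}$ with $\varepsilon^{(0)}+\dots+\varepsilon^{(i)}>\eta/C_*$, and let $\tau=p$ if there is none. This is a stopping time for $(\cF_i)$. Lemma \ref{lem_length} and Proposition \ref{prop_cons} give, for $z\in\mathcal Z$ and $m\ge1$,
\begin{equation}\label{eq_stopped}
\sum_{i<\tau}\big|\E(Z_{i+1}^z\mid\cF_i)-\phi_{n-i}(z)\big|\le3\eta,\qquad
\Pp(\tau<p)\le C_{\mathcal Z,\eta,m}\,\Delta_n^{2m}.
\end{equation}

\subsubsection{Proof of Theorem \ref{thm_suff}}
Fix $t\in\R$ and put $z=\mathrm it/\sigma_n$. For large $n$ this lies in a fixed compact set $\mathcal Z$. Each $|\phi_{n-i}(z)|$ is at most one, and by Lemma \ref{lem_sphere}(iii) their product over $i<p$ tends to $e^{-t^2/2}$. So all partial products are at least some $c_t>0$. In particular $|W_i(z)|\le1/c_t$ for $i\le p$, and $|W_i(z)/\phi_{n-i}(z)|\le1/c_t$ for $i<p$. Now
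\[
\E W_\tau(z)-1=\E\sum_{i<\tau}\frac{W_i(z)}{\phi_{n-i}(z)}\Big(\E(Z_{i+1}^z\mid\cF_i)-\phi_{n-i}(z)\Big),
\]
and \eqref{eq_stopped} gives
\[
|\E W_p(z)-1|\le\frac{3\eta+2\,\Pp(\tau<p)}{c_t}=\frac{3\eta}{c_t}+\oo(1).
\]
As $\eta$ is arbitrary, $\E W_p(z)\to1$. For $t=0$, our convention $0^0=0$ turns this into $\Pp(\det\bR>0)\to1$. For general $t$, together with Lemma \ref{lem_sphere}(iii), it gives
\[
\E\Big[\exp\Big(\mathrm it\,\frac{\log\det\bR-\mu_n}{\sigma_n}\Big)\mathbf 1_{\{\det\bR>0\}}\Big]\to e^{-t^2/2}.
\]
This proves \eqref{eq_law}.\qed

\subsubsection{Proof of Theorem \ref{thm_mom}}
Take $\mathcal Z=\{z,2z\}$. For $w\in\mathcal Z$, let $\lambda_i=\E(Z_{i+1}^w\mid\cF_i)/\phi_{n-i}(w)$. By Lemma \ref{lem_sphere}(ii), $|\log\phi_d(w)|\le C_z/d$. So \eqref{eq_stopped} gives $\sum_{i<\tau}|\lambda_i-1|\le C_z\eta$. For small $\eta$, the process $W_{i\wedge\tau}(w)/\prod_{j<i\wedge\tau}\lambda_j$ is therefore a well-defined nonnegative martingale of mean one, and
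\[
|\E W_\tau(w)-1|\le C_z\eta,\qquad w\in\{z,2z\}.
\]
The bound on $\log\phi_d$ also gives $W_\tau(z)^2\le n^{C}W_\tau(2z)$. Combined with \eqref{eq_momhyp}, it gives $\E(W_p(z)\mid\cF_\tau)\le n^CW_\tau(z)$. Here $C$ depends only on $z$ and $A$. By the Cauchy--Schwarz inequality,
\[
|\E W_p(z)-\E W_\tau(z)|\le n^C\,\E\big[W_\tau(z)\mathbf 1_{\{\tau<p\}}\big]\le n^{C}\,\Pp(\tau<p)^{1/2}.
\]
Since $\Delta_n\le An^{-c}$, the right side tends to zero once $m$ in \eqref{eq_stopped} is large enough. Letting $\eta\to0$, we get $\E W_p(z)\to1$.\qed

\subsection{End game: The condition is necessary}

The ``if'' part of Theorem \ref{thm_iff} follows from Theorem \ref{thm_suff}. For the converse, assume that the rows are i.i.d., that $p/n\to\gamma\in(0,1)$, and that \eqref{eq_law} holds. Put
\[
\sigma(\beta)^2=-2\log(1-\beta)-2\beta=\beta^2+\OO(\beta^3)\qquad(\beta\to0).
\]
By Lemma \ref{lem_sphere}(iii), \eqref{eq_law} says that
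\begin{equation}\label{eq_lognormal}
\frac{\det\bR}{\pi_p}\stackrel d\to\Lambda,\qquad\text{where }\log\Lambda\text{ has law }N\big(-\sigma(\gamma)^2/2,\ \sigma(\gamma)^2\big).
\end{equation}
Note that $\E\Lambda=1$. As in Le Cam's first lemma, this means that no mass is lost in the limit.

\subsubsection{The second moment}
For $\mathbf a\in[0,\infty)^n$ let $\Phi(\mathbf a)=e_p(\mathbf a)/\binom np$, where $e_k$ is the $k$-th elementary symmetric polynomial. If $\bx_1,\dots,\bx_p$ are i.i.d.\ and $n\E\bx_1\bx_1^\top$ has eigenvalues $\mathbf a$, the Cauchy--Binet formula gives
\begin{equation}\label{eq_CB}
\E\det(\langle\bx_a,\bx_b\rangle)_{a,b\le p}=p!\,e_p(\mathbf a/n)=\pi_p\,\Phi(\mathbf a).
\end{equation}
The function $\Phi$ is Schur-concave \citep[Section 3.F]{MOA11}. In particular $\Phi(\mathbf a)\le(n^{-1}\sum_ja_j)^p$.

Write $n\E\by_1\by_1^\top=\bI+\bB$, and let $\mathbf b$ be the vector of eigenvalues of $\bB$. Then $\sum_jb_j=0$ and $\|\mathbf b\|^2=n^2(\E r^2-1/n)$. We have $\Phi(\mathbf 1+\mathbf b)\le1$. So \eqref{eq_lognormal}, \eqref{eq_CB} and Fatou's lemma give
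\begin{equation}\label{eq_Phi}
\Phi(\mathbf 1+\mathbf b)\to1 .
\end{equation}
Suppose that $\|\mathbf b\|\ge\epsilon$ along a subsequence. We may take $\epsilon\in(0,\frac12)$ as small as we like. Let $\mathbf b'=\epsilon\mathbf b/\|\mathbf b\|$. By Schur-concavity,
\[
\Phi(\mathbf 1+\mathbf b)\le\Phi(\mathbf 1+\mathbf b')=\sum_{k=0}^p\frac{p(p-1)\cdots(p-k+1)}{n(n-1)\cdots(n-k+1)}\,e_k(\mathbf b').
\]
Here $e_1(\mathbf b')=0$ and $e_2(\mathbf b')=-\epsilon^2/2$. For complex $w$ we have $\prod_j|1+wb_j'|^2\le\exp(|w|^2\epsilon^2)$. Cauchy's estimate on the circle $|w|=1/\epsilon$ then gives $|e_k(\mathbf b')|\le2\epsilon^k$. So the right side above is at most $1-\gamma^2\epsilon^2/2+4\epsilon^3+\oo(1)$. For small $\epsilon$ this contradicts \eqref{eq_Phi}. Hence $\|\bB\|\to0$, which is the first condition in \eqref{eq_cond}.

\subsubsection{Reduction to isotropic rows}
For large $n$, put
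\[
\bx_a=(\bI+\bB)^{-1/2}\by_a,\qquad s_{ab}=\langle\bx_a,\bx_b\rangle,\qquad L_k=\frac{\det(s_{ab})_{a,b\le k}}{\pi_k}.
\]
Then $\E\bx_a\bx_a^\top=\bI/n$, and $s_{aa}=1+\oo(1)$ with a deterministic error bound. In particular
\begin{equation}\label{eq_sbasic}
|s_{12}|\le2,\qquad \E(s_{12}^2\mid\bx_1)=s_{11}/n\le2/n .
\end{equation}
Since $\E\|\bP\bx_a\|^2=d/n$ for every projection of rank $d$, the method of perpendiculars shows that $(L_k)$ is a martingale of mean one. By symmetry, the conditional expectation of $L_k$ given any subset of $\bx_1,\dots,\bx_k$ is the normalized Gram determinant of that subset.

We claim that
\begin{equation}\label{eq_Llimit}
L_p\stackrel d\to\Lambda .
\end{equation}
Let the columns of $\bO$ be an orthonormal basis of a $p$-dimensional space containing $\bx_1,\dots,\bx_p$. Then $\det\bR/\pi_p=L_pD$, where $D=\det(\bO^\top(\bI+\bB)\bO)$. Since $\bO\bO^\top\preceq\bI$, we have $D^2\le\det(\bO^\top(\bI+\bB)^2\bO)$. Applying \eqref{eq_CB} to the vectors $(\bI+\bB)\bx_a$, we get
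\[
\E[L_pD^2]\le\Phi\big(((1+b_j)^2)_{j\le n}\big)\le(1+\|\mathbf b\|^2/n)^p\to1 .
\]
Also $\E[L_pD]\to1$ by \eqref{eq_Phi}. Hence $\E[L_p(D-1)^2]\to0$, and so $\E|L_pD-L_p|\to0$. This proves \eqref{eq_Llimit}.

Finally, $\E r^k=\|\E\by_1^{\otimes k}\|^2$ and $\E s_{12}^k=\|\E\bx_1^{\otimes k}\|^2$. The two tensors differ by a linear map whose singular values are $1+\oo(1)$. So $\E r^k\sim\E s_{12}^k$ for $k=4,6$. Put $\kappa=n^2\E s_{12}^4$. It now suffices to prove
\begin{align}
n^2\,\Pp(|s_{12}|>\epsilon)&\to0\quad\text{for every }\epsilon\in(0,1),\label{eq_claim1}\\
\limsup_{n\to\infty}\kappa&\le3.\label{eq_claim2}
\end{align}
Indeed, \eqref{eq_welch} gives $\liminf n^2\E r^4\ge3$, and $n^2\E s_{12}^6\le\epsilon^2\kappa+64n^2\Pp(|s_{12}|>\epsilon)$.

\subsubsection{Proof of \eqref{eq_claim1}}
We show that large correlations would make the lower tail of $\log\Lambda$ heavier than Gaussian. Suppose that $n^2\Pp(|s_{12}|>\epsilon)$ is bounded below along a subsequence. Fix an integer $k$, and choose $k$ disjoint groups of $\lfloor p/k\rfloor$ rows. Let $M_j$ be the number of pairs $a<b$ in group $j$ with $|s_{ab}|>\epsilon$, and let $M=M_1\cdots M_k$. The constants $c$ below do not depend on $k$, and $n$ is large in terms of $k$.

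We have $\lambda:=\E M_1\ge c/k^2$. By \eqref{eq_sbasic}, $\Pp(|s_{12}|>\epsilon\mid\bx_1)\le2/(n\epsilon^2)$. Separating equal, overlapping and disjoint pairs gives $\E M_1^2\le\lambda^2+5\lambda/\epsilon^2$. The groups are independent, so
\[
\frac{(\E M)^2}{\E M^2}\ge\Big(\frac c{k^2}\Big)^k .
\]
Suppose that $k$ given disjoint pairs all have $|s_{ab}|>\epsilon$. By Fischer's inequality, the Gram determinant of these $2k$ vectors is at most the product of its $2\times2$ diagonal minors. This product is at most $(1-\epsilon^2+\oo(1))^k$, while $\pi_{2k}\to1$. Expanding $M$ and conditioning on the $2k$ vectors in each term, we obtain
\[
\E[L_pM]\le2(1-\epsilon^2)^k\,\E M .
\]
Let $G=\{L_p\le4(1-\epsilon^2)^k\}$. The last bound gives $\E[M\mathbf 1_G]\ge\frac12\E M$. Hence $\Pp(G)\ge\frac14(c/k^2)^k$ by the Cauchy--Schwarz inequality. Letting $n\to\infty$ and using \eqref{eq_Llimit},
\[
\Pp\big(\Lambda\le4(1-\epsilon^2)^k\big)\ge\tfrac14\,(c/k^2)^k\qquad\text{for every }k .
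\]
Since $\Lambda$ is lognormal, the left side is at most $e^{-ck^2}$ for large $k$. This contradiction proves \eqref{eq_claim1}.

\subsubsection{Proof of \eqref{eq_claim2}}
We first transfer information from $p$ rows to fewer rows. Let $\mathcal K$ be the zonoid with support function $\bw\mapsto\E\max(\langle\bx_1,\bw\rangle,0)$. Its intrinsic volumes are given by
\[
k!\,V_k(\mathcal K)=\E\sqrt{\det(s_{ab})_{a,b\le k}}\,;
\]
see \cite{Vitale91} and \citet[Section 5.3]{Schneider14}. The zonoid $\mathcal K^\circ$ of $\bu$ is a ball. Alexandrov's inequalities \citep[Chapter 7]{Schneider14} state that $(V_k(\mathcal K)/V_k(\mathcal K^\circ))^{1/k}$ is nonincreasing in $k$. So the ratios $\rho_k=\E\sqrt{L_k}\big/\E\sqrt{L_k^\circ}$ satisfy $\rho_q\ge\rho_p^{q/p}$ for $q\le p$.

Both $\sqrt{L_p}$ and $\sqrt{L_p^\circ}$ are bounded in $L^2$ and converge in law to $\sqrt\Lambda$. Hence $\rho_p\to1$. If $q/n\to\beta\in[0,\gamma)$, then $\E\sqrt{L_q^\circ}\to e^{-\sigma(\beta)^2/8}$ by Lemma \ref{lem_sphere}(ii). Therefore
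\begin{equation}\label{eq_hellinger}
\limsup_{n\to\infty}\E\big(\sqrt{L_q}-1\big)^2\le2\big(1-e^{-\sigma(\beta)^2/8}\big)\le\frac{\sigma(\beta)^2}4 .
\end{equation}

Next we bound the same Hellinger distance from below, using a version of the statistic of \cite{Schott05}. Suppose that $\kappa\to\kappa_*\in(3,\infty]$ along a subsequence. Fix a small $t\in(0,\gamma)$, and put
\[
q=\Big\lfloor\frac{tn}{\sqrt{\kappa-1}}\Big\rfloor,\qquad\omega=\frac{\sqrt\kappa}{n}.
\]
By \eqref{eq_sbasic}, $\kappa\le8n$, so $q\to\infty$. Moreover $q/n\to\beta=t/\sqrt{\kappa_*-1}$. For large $n$ we have $q\omega\le2t$ and $\omega\ge1/n$. Define
\[
\zeta_a=s_{aa}-1=-\bx_a^\top\bB\bx_a,\qquad\psi_{ab}=s_{ab}^2-\frac{1+\zeta_a+\zeta_b}{n},\qquad T=\sum_{a<b\le q}\psi_{ab}.
\]
Then $\E\zeta_a=0$ and $\E\zeta_a^2\le2\|\bB\|^2/n=\oo(1/n)$. By \eqref{eq_sbasic},
\begin{equation}\label{eq_psi}
\E(\psi_{12}\mid\bx_1)=0,\qquad\E(\psi_{12}^2\mid\bx_1)\le\frac Cn,\qquad\E\psi_{12}^2=\frac{\kappa-1+\oo(1)}{n^2}\le\omega^2 .
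\end{equation}
Since $\pi_2L_2=(1+\zeta_1)(1+\zeta_2)-s_{12}^2$, we have
\[
\pi_2\,\E[L_2\psi_{12}]=\E[\zeta_1\zeta_2\psi_{12}]-\E\psi_{12}^2=-(1+\oo(1))\,\E\psi_{12}^2 .
\]
Consequently
\begin{equation}\label{eq_Tmoments}
\E T=0,\qquad\E T^2\to t^2/2,\qquad\E[L_qT]\to-t^2/2 .
\end{equation}

We also need an upper bound for $\E[L_qT^2]$. By the martingale property,
\[
\E[L_qT^2]\le\binom q2\E[L_2\psi_{12}^2]+q^3\big|\E[L_3\psi_{12}\psi_{13}]\big|+q^4\big|\E[L_4\psi_{12}\psi_{34}]\big| .
\]
The first term is at most $t^2/2+\oo(1)$, because $L_2\le1+\oo(1)$. In the other two, expand the determinant over permutations and write $s_{aa}=1+\zeta_a$. Up to sign, each resulting term $\Pi$ is a product of independent factors. Each factor is either some $\zeta_a$ or a cycle $s_{a_1a_2}\cdots s_{a_la_1}$ with $l\ge2$. The second moment of such a cycle is the trace of the $l$-th power of the integral operator with kernel $s_{12}^2$. That operator has Hilbert--Schmidt norm $\omega$, so the trace is at most $\omega^l$. Also $\E\zeta_a^2\le\omega$. Hence $\|\Pi\|_{L^2}\le\omega^{j/2}$ if $\Pi$ involves exactly $j$ of the vectors. By the first identity in \eqref{eq_psi}, only three kinds of terms contribute.
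\begin{itemize}
\item Against $\psi_{12}\psi_{34}$, the term $\Pi$ must involve all four vectors. The expectation is then at most $\omega^4$ in absolute value.
\item Against $\psi_{12}\psi_{13}$, it may involve all three vectors. By \eqref{eq_psi}, $\E[\psi_{12}^2\psi_{13}^2]\le C\omega^2/n\le C\omega^3$. So the bound is $C\omega^3$.
\item Against $\psi_{12}\psi_{13}$, it may involve exactly $\bx_2$ and $\bx_3$. The expectation is then the trace of a product of three operators, each of Hilbert--Schmidt norm at most $\omega$. So the bound is $\omega^3$.
\end{itemize}
Since $q\omega\le2t$, we conclude that $\limsup\E[L_qT^2]\le t^2/2+Ct^3$, with $C$ absolute.

Writing $L_q-1=(\sqrt{L_q}-1)(\sqrt{L_q}+1)$, we have
\[
\big|\E[(L_q-1)T]\big|\le\big\|\sqrt{L_q}-1\big\|_{L^2}\Big(\E[L_qT^2]^{1/2}+\E[T^2]^{1/2}\Big).
\]
Let $n\to\infty$, and use \eqref{eq_hellinger} and \eqref{eq_Tmoments}. For small $t$ this gives
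\[
\frac{t^2}2\le\frac{\sigma(\beta)}2\cdot\sqrt2\,t\,(1+Ct)\le\frac{t^2}2\sqrt{\frac2{\kappa_*-1}}\;(1+Ct).
\]
Since $\kappa_*>3$, this is false for $t$ small enough. This proves \eqref{eq_claim2} and completes the proof of Theorem \ref{thm_iff}.\qed

\appendix

\section{The defect of an exchangeable vector}\label{app_exch}

\begin{lemma}\label{lem_exch}
Let $\by=(Y_1,\dots,Y_N)$ be a unit vector with exchangeable coordinates, where $N\ge6$. Put $S_l=\sum_jY_j^l$ and $b=\E S_4$, and suppose that $\E S_1^4\le A$. Then the inner product $r$ of two independent copies satisfies
\[
\E r^2=\frac1N+\frac{(\E S_1^2-1)^2}{N(N-1)},\qquad\E r^4\le\frac3{N^2}+\frac{C_Ab^2}{N},\qquad\E r^6\le\frac{C_Ab^2}N .
\]
In particular, for $N=n$,
\begin{equation}\label{eq_exchdefect}
\delta(\by)\le C_A\Big(\frac b{\sqrt n}+\frac{|\E S_1^2-1|}n\Big).
\end{equation}
\end{lemma}

\begin{proof}
For a partition $\mathcal P$ of $\{1,\dots,k\}$ into $\ell$ blocks, let $M_{\mathcal P}$ be the sum of $Y_{j_1}\cdots Y_{j_k}$ over the tuples whose pattern of equal indices is $\mathcal P$. By exchangeability,
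\[
\E r^k=\sum_{j_1,\dots,j_k}\big(\E Y_{j_1}\cdots Y_{j_k}\big)^2=\sum_{\mathcal P}\frac{(\E M_{\mathcal P})^2}{N(N-1)\cdots(N-\ell+1)} .
\]
For $k=2$ this is the stated formula. Let $k\in\{4,6\}$. By inclusion and exclusion, $M_{\mathcal P}$ is a fixed integer combination of the products $\prod_{B\in\mathcal Q}S_{|B|}$ over the coarsenings $\mathcal Q$ of $\mathcal P$. We use
\[
S_1^2\le N,\qquad S_2=1,\qquad S_3^2\le S_4,\qquad|S_l|\le S_4\le1\ \ (l\ge4),\qquad b\ge1/N .
\]
These give $\E M_{\mathcal P}=\OO(1)$, except for the partition into six singletons, where $\E M_{\mathcal P}=\OO(N)$. So partitions with $\ell\ge3$ contribute $\OO(N^{-3})=\OO(b^2/N)$. The partition with one block contributes at most $b^2/N$.

For two blocks of sizes $l$ and $k-l$ we have $M_{\mathcal P}=S_lS_{k-l}-S_k$. The three partitions with block sizes $(2,2)$ contribute at most $3/(N(N-1))=3/N^2+\OO(N^{-3})$. In every other case one block has size at least three. The Cauchy--Schwarz inequality then gives $\E M_{\mathcal P}=\OO(\sqrt b)$, and the contribution is $\OO(b/N^2)=\OO(b^2/N)$.
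\end{proof}

\section{Proofs of the corollaries}\label{app_cor}

\subsection{The tail condition \eqref{eq_tail}}\label{app_source}
Let $\bx$ have $n$ i.i.d.\ standardized coordinates satisfying \eqref{eq_tail}. Put $V=\|\bx\|^2/n$ and $\by=\bx/\|\bx\|$, and let $\by$ be uniform if $\bx=0$. Truncating the squares at a large constant and applying Hoeffding's inequality gives $\Pp(V<1/2)\le e^{-cn}$. Hence
\[
b\le4n\,\E\min(1,\xi^4/n^2)+e^{-cn}=\frac{16}n\int_0^{\sqrt n}x^3\,\Pp(|\xi|>x)\,\mathrm dx+e^{-cn}=\oo(n^{-1/2}).
\]
The self-normalized sum $S_1$ converges in law to $N(0,1)$. By \cite{GGM97}, stochastically bounded self-normalized sums of i.i.d.\ variables are uniformly subgaussian. So $\E S_1^2\to1$ and $\E S_1^4=\OO(1)$. Now \eqref{eq_exchdefect} gives $n\delta(\by)\to0$, as claimed in Remark \ref{rem_source}.

\subsection{Proof of Corollary \ref{cor_pearson}}
Condition on the unordered values in each row. The centered and normalized rows $\by_a$ are then independent, and each is a uniform permutation of a fixed unit vector. They lie in the $n$-dimensional space orthogonal to $(1,\dots,1)$. Apply Lemma \ref{lem_exch} with $N=n+1$, $S_1=0$ and $b=\hat\kappa_a/N$. It gives $\E r^2=1/n$, and hence $\delta(\by_a)\le C\hat\kappa_an^{-3/2}$ in that space.

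So there is a sequence $\epsilon_n\to0$ such that the conditional value of $\Delta_n$ is at most $\epsilon_n$ with probability tending to one. Theorem \ref{thm_suff} applies to every array with $\Delta_n\le\epsilon_n$, so its conclusion holds uniformly over such arrays. Removing the conditioning gives \eqref{eq_law}. For ranks without ties, $\hat\kappa_a\le9/5$.\qed

\subsection{Proof of Corollary \ref{cor_six}}
Let $\by_a$ be the rows of $\bX/\sqrt n$. The defect depends only on mixed moments of order at most six, so it is the same as for independent signs. By \eqref{eq_exchdefect}, $\Delta_n\le Cn^{-1/2}$. Since $(\det\bX)^2=n^n\det\bR$, Theorem \ref{thm_suff} and Stirling's formula give \eqref{eq_girko}. The rows are isotropic, so Theorem \ref{thm_mom} applies with $z=1/2$. It gives
\[
\E|\det\bX|\sim\frac{2^{n/2}\,\Gamma(\frac{n+1}2)}{\sqrt\pi}\Big(\E\sqrt{\chi_n^2/n}\Big)^{-n}\sim\Big(\frac2{\pi n}\Big)^{1/4}\sqrt{n!}\;e^{1/4}.
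\]

For the counterexample we use the standard construction from BCH codes \citep{ABI86}. Let $n=2^k$ and index the columns by $j\in\mathbb F_n$. Let each row be
\[
j\mapsto\pm(-1)^{\operatorname{Tr}(\alpha j+\beta j^3)},
\]
where the overall sign and $\alpha,\beta\in\mathbb F_n$ are independent and uniform. The entries of such a row are $5$-wise independent uniform signs. There are only $n^2$ pairs $(\alpha,\beta)$. So, with probability tending to $1-e^{-1/2}$, two of the $n$ rows use the same pair and are proportional.\qed

\subsection{Proof of Corollary \ref{cor_iid}}
Let $\bx=(\xi_1,\dots,\xi_n)$ be a row and put $\varrho=\max(2,z)$. For a projection $\bP$ of rank $d$, let $U=\|\bP\bx\|^2/d$. The moment inequality for quadratic forms \citep[Lemma B.26]{BS10} gives, for $t\in\{2,\varrho\}$,
\[
\E|U-1|^t\le C_td^{-t}\big((d\,\E\xi^4)^{t/2}+d\,\E|\xi|^{2t}\big)\le Cd^{-t/2}.
\]
Since $\E U=1$ and $|U^z-1-z(U-1)|\le C(|U-1|^2+|U-1|^\varrho)$, we get $\E U^z=1+\OO(1/d)$.

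Let $V=\|\bx\|^2/n$. The variables $n(V-1)^2$ are uniformly integrable, by the central limit theorem and the equality of variances. If $z>2$, we also have $\E|V-1|^z=\oo(1/n)$. So a Taylor expansion of second order gives
\begin{equation}\label{eq_radial}
\E V^z=1+\frac{z(z-1)}{2n}(\E\xi^4-1)+\oo(1/n).
\end{equation}

Let $\by_1,\dots,\by_p$ be i.i.d., with the law of $\bx/\|\bx\|$ under the tilted measure $V^z\,\mathrm d\Pp/\E V^z$. Then
\begin{equation}\label{eq_tilt}
\E\det(\bX\bX^\top)^z=(n^z\,\E V^z)^p\;\E(\det\bR)^z .
\end{equation}
The left side of \eqref{eq_momhyp} equals $\E U^z/\E V^z$, so \eqref{eq_momhyp} holds.

It remains to bound the defect of the exchangeable vector $\by_1$. Put $\bar S=n^{-1/2}\sum_j\xi_j$, so that $S_1=\bar S/\sqrt V$. Rosenthal's inequality gives $\|\bar S\|_{L^{2\varrho}}\le C$. The event $\{V<1/2\}$ contributes an exponentially small amount to each quantity below. On its complement $G$ we have $|V^{z-1}-1|\le C(|V-1|+|V-1|^{\varrho-1})$. H\"older's inequality then gives the following bounds, whose left sides refer to the tilted law:
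\begin{align*}
\E S_1^4&\le C\,\E[V^{z-2}\bar S^4\mathbf 1_G]+\oo(1)\le C,\\
b&\le Cn^{-1}\E[V^{z-2}\xi_1^4\mathbf 1_G]+\oo(1/n)\le C/n,\\
|\E S_1^2-1|&\le C\,\E\big[|V^{z-1}-1|\,\bar S^2\mathbf 1_G\big]+C/n\le Cn^{-1/2}.
\end{align*}
By \eqref{eq_exchdefect}, $\Delta_n\le Cn^{-1/2}$. So Theorem \ref{thm_mom} gives $\E(\det\bR)^z\sim\E(\det\bR^\circ)^z$. Divide \eqref{eq_tilt} by the same identity for Gaussian entries, whose left side is $\prod_{d=n-p+1}^n\E(\chi_d^2)^z$. The corollary now follows from \eqref{eq_radial}.\qed

\end{document}
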